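\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\bydef}{\stackrel{\mathrm{def}}{=}}
\numberwithin{equation}{section}

\begin{document}
\title{Natural boundaries for nonlinear heat equations in complex time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cho, Okamoto and Sh\=oji conjectured that a spatially nonconstant periodic solution of $u_t=u_{xx}+u^2$, continued to complex time, has only branching singularities. We show that this fails for all nonnegative nonconstant initial data. A natural boundary issues from the blow-up time, tangent to the real axis, and the nearby Riemann surface is asymptotically a slit disc. We also prove, in every dimension and for every polynomial nonlinearity of degree at least two, that spatially nonconstant solutions have no algebraic or logarithmic branch points at all, and that only equilibria are entire in time. The main tool is an a priori estimate in terms of harmonic measure. As applications, we remove the non-resonance hypotheses from results of Fiedler and Stuke, prove a conjecture of Jaquette, Lessard and Takayasu on unstable manifolds, and disprove a conjecture of Jaquette on the quadratic Schr\"odinger equation.
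\end{abstract}

{\bf Keywords:} nonlinear heat equation, blow-up, complex time, natural boundary, branching singularity, harmonic measure

\section{Introduction}

This paper is about the singularities of solutions of the nonlinear heat equation
\begin{equation}\label{eq:heat}
\begin{cases}
u_t=u_{xx}+u^2, & x\in\T\bydef\R/\Z,\ t>0,\\
u(0,x)=u_0(x), & x\in\T.
\end{cases}
\end{equation}
If $u_0\ge0$ is continuous and not identically zero, the solution blows up at a finite time $z_B$. Before that time it is analytic in $t$, so it continues to a solution of
\begin{equation}\label{eq:cheat}
u_z=u_{xx}+u^2
\end{equation}
with complex time $z$. Following Masuda, we regard $z\mapsto u(z,\cdot)$ as an analytic function with values in a function space. We use $C(\T)$; by Lemma~\ref{lem:interior} below, the Sobolev spaces and the Wiener algebra give the same notion. Our aim is to find out what kind of singularities this function has.

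Masuda \cite{Masuda} showed, for nearly constant data under the Neumann boundary condition, that the blow-up time can be bypassed through the upper and the lower half-plane, and that the two results differ unless $u_0$ is constant. Cho, Okamoto and Sh\=oji \cite{COS} observed the same numerically for large periodic data. Takayasu, Lessard, Jaquette and Okamoto \cite{TLJO} proved it with computer assistance for $u_0=50(1-\cos2\pi x)$, and Stuke \cite{Stuke} proved a version for an orbit in an unstable manifold. The computations suggested a Riemann surface that branches over a single point of the real axis. They led to the first of the two conjectures of \cite{COS}, which are also recorded in \cite{TLJO}:
\begin{itemize}
\item A solution of \eqref{eq:cheat} that is not constant in $x$ has branching singularities, and has no singularities of any other kind.
\end{itemize}
The results just cited compare two continuations at a distance from $z_B$, and do not show what lies between the two paths. Indeed, Jaquette, Lessard and Takayasu \cite{JLT} point out that their methods cannot tell an isolated singularity from a short interval of singularities.

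Our first result describes the Riemann surface near the blow-up time. It disproves the conjecture for all nonnegative nonconstant data, including the datum of \cite{TLJO}. We lift paths to the Riemann surface of $\log(z-z_B)$, with $\arg(z-z_B)=\pi$ for real $z<z_B$.

\begin{thm}[Natural boundary]\label{thm:boundary}
Let $u_0\in C(\T)$ be nonnegative and nonconstant. For sufficiently small $r>0$, continue the solution of \eqref{eq:heat} analytically from $(z_B-r,z_B)$ along all paths in the disc $|z-z_B|<r$ along which this is possible. No such path reaches $z_B$. The lifted paths fill a domain $\cR$ on which $u$ is single-valued. For every $\eps>0$ there is $r_\eps>0$ such that, in the region $0<|z-z_B|<r_\eps$,
\begin{equation}\label{eq:inclusions}
\{\eps<\arg(z-z_B)<2\pi-\eps\}\subset\cR\subset\{-\eps<\arg(z-z_B)<2\pi+\eps\}.
\end{equation}
\end{thm}

The main point is the second inclusion. Each of the two continuations ends at a natural boundary tangent to the real axis, which no path in the disc can cross or go around. The points of this boundary other than $z_B$ are singularities at which no branching occurs.

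The absence of branch points is a general phenomenon. Consider
\begin{equation}\label{eq:general}
u_z=\Delta u+f(u),\qquad x\in\Omega,
\end{equation}
where $\Omega\subset\R^d$ is open and connected and $f$ is a complex polynomial of degree $p\ge2$. A \emph{sector} with vertex $z_*$ and opening $\alpha$ is a set $\{0<|z-z_*|<r_0,\ \theta_0<\arg(z-z_*)<\theta_0+\alpha\}$ on the Riemann surface of $\log(z-z_*)$. Let $D$ be a plane domain or a sector. A \emph{holomorphic solution} on $D\times\Omega$ is a continuous complex-valued function that is holomorphic in $z$ and satisfies \eqref{eq:general} in the sense of distributions. It is \emph{periodic} if $\Omega=\R^d$ and it is $\Z^d$-periodic in $x$.

\begin{thm}[Nonexistence of branch points]\label{thm:nobranch}
Let $S$ be a sector with vertex $z_*$ and opening $\alpha$, and let $u$ be a holomorphic solution on $S\times\Omega$ that is not constant in $x$. Assume that $u$ is periodic and $\alpha>2\pi$, or else that $\alpha>3\pi$. Then near the vertex $u$ coincides with a holomorphic solution on a full disc centered at $z_*$.
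\end{thm}

No growth condition is assumed, and the second case needs no boundary condition. Thus a solution that depends on $x$ has no pole, no isolated essential singularity, and no branch point of finite or infinite order. The threshold $2\pi$ is sharp by Theorem~\ref{thm:boundary}. This is consistent with what is verified in \cite{Masuda,TLJO}: the two continuations do differ, but a branch point is not the cause.

Our third result shows that singularities are nevertheless always present. By the \emph{singular points} of a periodic solution we mean the points that are added when the Riemann surface of all its continuations is completed in the length metric $|dz|$.

\begin{thm}[Existence of singularities]\label{thm:entire}
Every holomorphic solution on $\C\times\Omega$ is independent of $z$. The singular points of a periodic solution that depends on both $z$ and $x$ form a nonempty complete metric space without isolated points.
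\end{thm}

Fiedler and Stuke \cite{FS} proposed the principle that real eternal solutions are not entire in complex time. They proved it for certain heteroclinic orbits of $w_t=w_{xx}+6w^2-\lambda$, under non-resonance conditions that restrict $\lambda$ and the Morse index. Theorem~\ref{thm:entire} establishes it for all nonstationary solutions of \eqref{eq:general}.

These results have consequences for the equations obtained on straight paths,
\begin{equation}\label{eq:ray}
v_t=e^{\im\theta}(\Delta v+f(v)),\qquad x\in\T^d,\quad|\theta|\le\pi/2,
\end{equation}
which are locally well-posed in the Wiener algebra $\ell^1$ of functions with summable Fourier coefficients. We call the case $\theta=-\pi/2$ the Schr\"odinger equation, and consider it in both time directions.

\begin{cor}[Blow-up on straight paths]\label{cor:dynamics}
\begin{enumerate}
\item[(a)] Let $u(t)$, $t\in\R$, be a nonstationary solution of \eqref{eq:ray} with $\theta=0$. Then for some $t_0$ the Schr\"odinger solution with initial value $u(t_0)$ blows up in finite time.
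\item[(b)] Let $\Re\lambda>0$, and let $P:\{|\sigma|<1\}\to\ell^1$ be a nonconstant holomorphic map such that $P(e^{\lambda t}\sigma)$ solves \eqref{eq:ray} for $t\le0$ and every $\sigma$. Then for some $\sigma$ the solution with initial value $P(\sigma)$ blows up in finite positive time.
\item[(c)] Let $d=1$ and $f(u)=u^2$. Let $\cW^s$ be the set of real data whose solution of \eqref{eq:heat} is global and decays exponentially. The set of real data in $\ell^1$ that blow up under the Schr\"odinger equation is not equal to $(\cW^s\cap\ell^1)\setminus\{0\}$.
\end{enumerate}
\end{cor}

Part (a) was obtained in \cite{FS} for the orbits considered there. The maps in (b) parameterize one-dimensional unstable manifolds, and Stuke \cite{Stuke} obtained blow-up in parabolic cases where the manifold contains a heteroclinic orbit. In \cite{JLT}, one such manifold is shown to contain an unbounded solution for $\theta=0$ and $\pi/4$. Finite-time blow-up is left open there, and the Schr\"odinger case is conjectured. Part (c) disproves a conjecture of Jaquette \cite{Jaquette}, according to which the real data that blow up are exactly those on the strong stable manifold $\cW^s$.

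\begin{rem}
The natural boundary is the locus where singularities in the complex $x$-plane reach real values of $x$. Such moving singularities are studied asymptotically and numerically by Fasondini, King and Weideman \cite{FKW1,FKW2}, whose local expansions contain logarithms. We do not classify the singularities of the scalar function $u(\cdot,x)$ whose position varies with $x$. Theorem~\ref{thm:nobranch} excludes branch points of $u$ even when $x$ is restricted to an arbitrarily small open set.
\end{rem}

The proofs use no computer assistance. Apart from classical complex analysis and parabolic theory, their only input is the description of one-dimensional blow-up in Theorem~\ref{thm:HV}, which is needed for Theorem~\ref{thm:boundary} alone.

The plan of the paper is the following. Section~\ref{sec:apriori} derives the a priori estimate, and Section~\ref{sec:sector} applies it on wide sectors. Section~\ref{sec:profile} extends the blow-up profile to complex $x$. Section~\ref{sec:contour} uses this extension to integrate the equation on contours in the $x$-plane that avoid the moving singularities. The main results are proved in Section~\ref{sec:proofs}.

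\section{Setting up the a priori estimate}\label{sec:apriori}

In this section we show that a bound on one small disc of times controls a holomorphic solution on all of its domain. Multiplying $u$ by a constant, we assume that $f$ is monic. Distances in $\C^d$ are taken in the maximum norm.

Fix a closed disc $B\subset D$ and an exhaustion of $D$ by smoothly bounded, relatively compact domains $D_n\supset B$. Let $\omega_n$ equal $1$ on $B$, vanish on $\partial D_n$, and be harmonic in between. The \emph{harmonic measure} $\omega\bydef\lim\omega_n$ is continuous and positive on $D$, and the convergence is increasing and locally uniform. If $D=\C$, then $\omega\equiv1$.

\begin{thm}\label{thm:apriori}
Let $u$ be a holomorphic solution on $D\times\Omega$ and let $K\subset\Omega$ be compact. There is $h>0$ such that $u$ extends to a solution that is holomorphic in all variables on
\[
\{(z,x)\in D\times\C^d:\dist(x,K)<h\,\omega(z)\}.
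\]
The constant $h$ depends on $u$ only through a bound for $|u|$ on a fixed neighborhood of $B\times K$ in $D\times\Omega$. If the disc of radius $a$ about $z$ lies in $D$, and $h\omega\ge2b>0$ on this disc, then
\begin{equation}\label{eq:apriori}
|u(z,x)|^{p-1}\le C\left(1+a^{-1}+b^{-2}\right)\quad\text{for }\dist(x,K)<b,
\end{equation}
where $C$ depends only on $f$ and $d$.
\end{thm}

The extension is obtained by Bernstein's argument for separately analytic functions (see \cite{Siciak}). For a linear equation it would come with no bound independent of $u$. The nonlinearity supplies that bound. We need two lemmas, the first of which is classical \cite{Friedman}.

\begin{lem}\label{lem:interior}
Let $u_t=\Delta u+f(u)$ and $|u|\le M$ for $t_0-r^2<t\le t_0$, $|x-x_0|<r$, where $r\le1$. Then $|\partial_x^\nu u(t_0,x_0)|\le L^{|\nu|+1}|\nu|!$ for every multi-index $\nu$, with $L$ depending only on $r,M,f,d$.
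\end{lem}

\begin{proof}
Put $\varrho\bydef\min\{r-|x-x_0|,(t-t_0+r^2)^{1/2}\}$ and $n_k\bydef\max_{|\nu|=k}\sup\varrho^k|\partial_x^\nu u|/k!$. Let $n(y)\bydef\sum n_ky^k$, and let $F$ be obtained from $f$ by taking the moduli of the coefficients. By the Leibniz rule, $\varrho^k|\partial_x^\nu f(u)|/k!$ is at most the $k$th coefficient $[F(n)]_k$ when $|\nu|=k$. At the tip of a backward parabolic cylinder of radius $s$ we have the gradient estimate
\[
|\nabla g|\le C\left(s^{-1}\sup|g|+s\sup|g_t-\Delta g|\right).
\]
Apply it to $g=\partial_x^\nu u$ with $s=\varrho/(k+2)$. On that cylinder $\varrho^{-k}$ increases by at most a factor $e$, so $n_{k+1}\le C(n_k+[F(n)]_k)$. Hence $n$ is majorized by the solution of $N=M+Cy(N+F(N))$, which is analytic near $y=0$.
\end{proof}

\begin{lem}\label{lem:universal}
Let $u$ solve \eqref{eq:general} and be holomorphic in the polydisc $|z-z_0|<a$, $\dist(x,x_0)<b$ of $\C^{1+d}$. Then $|u(z_0,x_0)|^{p-1}\le C(1+a^{-1}+b^{-2})$, where $C$ depends only on $f$ and $d$.
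\end{lem}

\begin{proof}
We use a doubling argument (cf.\ \cite{PQS}). After shrinking the polydisc, $u$ is continuous on its closure. Let $M(s)$ be the maximum of $|u|$ on the concentric polydisc scaled by $s\in[0,1]$. Choose $s<1$ maximizing $(1-s)^2M(s)^{p-1}$. Then $M((1+s)/2)\le4M(s)$. Since $f(u)=u_z-\Delta u$, Cauchy's estimates give
\[
\tfrac12M(s)^p-C\le C(a^{-1}+b^{-2})(1-s)^{-2}M(s).
\]
Therefore $M(0)^{p-1}\le(1-s)^2M(s)^{p-1}\le C(1+a^{-1}+b^{-2})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:apriori}]
Apply Lemma~\ref{lem:interior} on horizontal segments of time. We obtain $h,M>0$ such that, for $z\in B$ and $x_0\in K$, the function $u(z,\cdot)$ is holomorphic and bounded by $M$ on the polydisc of radius $2h$ about $x_0$. We may assume that the real points of this polydisc lie in $\Omega$.

Substitute $x_j=x_{0,j}+h\cos\vartheta_j$. Then $u$ is even and $2\pi$-periodic in each $\vartheta_j$. Its Fourier coefficients $c_k(z)$, $k\in\Z^d$, are holomorphic on $D$. On $\overline{D_n}$ they are bounded by a constant $M_n\ge M$ independent of $k$. Since $\cosh1<2$, on $B$ they satisfy $|c_k|\le Me^{-|k|_1}$, where $|k|_1=\sum|k_j|$. The maximum principle for $\log|c_k|+|k|_1\omega_n$ on $D_n\setminus B$ gives
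\[
|c_k(z)|\le M_ne^{-|k|_1\omega_n(z)}\qquad(z\in D_n).
\]
As $n$ is arbitrary, the Chebyshev series $\sum_kc_k(z)\prod_j\cos(k_j\vartheta_j)$ converges locally uniformly where all $|\Im\vartheta_j|<\omega(z)$. Its terms are polynomials in $x$, and the region includes $\dist(x,x_0)<h\omega(z)$ because $\sinh\omega\ge\omega$. By the identity theorem, the extensions for different $x_0$ agree and solve \eqref{eq:general}. Now \eqref{eq:apriori} follows from Lemma~\ref{lem:universal}.
\end{proof}

\begin{cor}\label{cor:montel}
Let $D_0\subset D$ be a disc. A family of periodic holomorphic solutions on $D\times\R^d$ that is uniformly bounded for $z\in D_0$ is uniformly bounded for $z$ in each compact subset of $D$.
\end{cor}

\begin{proof}
Take $B\subset D_0$ and $K=[0,1]^d$. The same $h$ serves for the whole family.
\end{proof}

\section{Solutions on wide sectors}\label{sec:sector}

Let $S$ be a sector with vertex $z_*$ and opening $\alpha$, and write
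\[
r\bydef|z-z_*|,\qquad\gamma\bydef\pi/\alpha,\qquad q\bydef1/(p-1).
\]
A \emph{proper subsector} has the same vertex, and its interval of arguments is relatively compact in that of $S$. All estimates below are for small $r$. We shall see that a solution is analytic in $x$ on the scale $r^\gamma$. When $\alpha>2\pi$, this is much larger than the diffusion length $r^{1/2}$, so the Laplacian is a perturbation. This leads to the following result.

\begin{thm}\label{thm:limit}
Let $\alpha>2\pi$, and let $u$ be a holomorphic solution on $S\times\Omega$ that is not constant in $x$. For every proper subsector $S'$ and closed ball $K\subset\Omega$, the function $u(z,\cdot)$ converges in $C(K)$ as $z\to z_*$ in $S'$.
\end{thm}

The proof uses a uniqueness lemma, which combines Gaffney's weighted energy estimate with a Phragm\'en--Lindel\"of argument of Watson's type.

\begin{lem}\label{lem:unique}
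Let $S_1$ be a sector with vertex $z_*$ and opening $\alpha_1>\pi$. Let $g(z,x)$ be smooth and bounded for $z\in S_1$, $|x|<3R$, and holomorphic in $z$. Assume that $\sup_x|g(z,x)|\to0$ as $z\to z_*$, and that
\[
|g_z-\Delta g|\le Cr^{-\delta}(|\nabla g|+|g|)\quad\text{with }0\le\delta<1/2.
\]
Then $g=0$ for $|x|<R$.
\end{lem}

\begin{proof}
The sector contains a radius $z=z_*+te^{\im\theta}$ with $\cos\theta>0$. On it,
\[
|g_t-e^{\im\theta}\Delta g|\le Ct^{-\delta}(|\nabla g|+|g|).
\]
Let $\eta$ be a cutoff supported in $|x|<3R$ and equal to $1$ for $|x|\le2R$. For $\lambda\ge1$ put $E(t)\bydef\int\eta^2e^{-2\lambda|x|}|g|^2dx$. Integrate by parts, and absorb all terms containing $\nabla g$ into $-2\cos\theta\int\eta^2e^{-2\lambda|x|}|\nabla g|^2dx$ by Young's inequality. This gives
\[
E'\le C_1(\lambda^2+t^{-2\delta})E+C_1e^{-4\lambda R},\qquad E(0+)=0.
\]
Since $t^{-2\delta}$ is integrable, Gr\"onwall's inequality yields $\int_{|x|<R}|g|^2dx\le Ce^{C_1\lambda^2t-2\lambda R}$. Choose $\lambda=R/(C_1t)$. For any test function $\varphi$ on $|x|<R$, the bounded holomorphic function $G(z)\bydef\int g\varphi\,dx$ is then $O(e^{-c/t})$ on the radius.

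A rotation of $(z-z_*)^{-\pi/\alpha_1}$ gives a coordinate $w$ in which $S_1$ contains a half-plane $\Re w\ge w_1$. The radius becomes a ray that divides this half-plane into two angles smaller than $\pi$. On the ray $|G|\le C\exp(-c|w|^{\alpha_1/\pi})$. For each $N>0$, the function $Ge^{Nw}$ is therefore bounded on the sides of both angles. By the Phragm\'en--Lindel\"of theorem it is bounded in both. Hence it is bounded in the half-plane by its supremum on the boundary line, that is, $|G|\le e^{-N(\Re w-w_1)}\sup|G|$. Letting $N\to\infty$ gives $G=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
The map $(z-z_*)^\gamma$ takes $S$ to a half-disc. Harnack's inequality on discs tangent to its diameter shows that $\omega\ge cr^\gamma$ on every proper subsector. Apply \eqref{eq:apriori} with $a=c'r$ and $b=c'r^\gamma$, and then Cauchy's estimates. Since $2\gamma<1$, on every proper subsector we obtain
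\begin{equation}\label{eq:derivatives}
\|u(z)\|_{C^n(K)}\le C_nr^{-q-n\gamma}\qquad(n\ge0).
\end{equation}

\textbf{Step 1.} We show that $(z_*-z)u^{p-1}$ tends either to $0$ or to $q$, uniformly on $K$, as $z\to z_*$ in $S'$. Let $r_n\to0$ and $x_n\in K$. By \eqref{eq:derivatives}, the functions $U_n(\sigma)\bydef r_n^qu(z_*+r_n\sigma,x_n)$ are locally bounded on the infinite sector with the arguments of $S$, and $U_n'=U_n^p+o(1)$. Each subsequential limit $U$ is a holomorphic solution of $U'=U^p$. Thus either $U\equiv0$ or $U^{1-p}=(p-1)(\sigma_0-\sigma)$ for some $\sigma_0\in\C$. In the second case $\sigma_0=0$, because the infinite sector projects onto $\C\setminus\{0\}$. So the only possible cluster values of $(z_*-z)u^{p-1}$ are $0$ and $q$. Only one occurs, since $(S'\cap\{r<\eps\})\times K$ is connected.

\textbf{Step 2.} We exclude the limit $q$. We may enlarge $S'$ so that its opening exceeds $\pi$. If the limit is $q$, then $|u|\ge cr^{-q}$. The function $\Psi(w)\bydef\int_w^\infty ds/f(s)$ is holomorphic near $w=\infty$ and vanishes there. Hence $g\bydef\Psi(u)+z-z_*$ tends to $0$ at the vertex. A direct computation gives
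\[
\nabla g=-\frac{\nabla u}{f(u)},\qquad g_z-\Delta g=\frac{f'(u)}{f(u)}\nabla u\cdot\nabla g.
\]
By \eqref{eq:derivatives}, the coefficient of $\nabla g$ is $O(r^{-\gamma})$. Lemma~\ref{lem:unique} shows that $\nabla u$ vanishes on an open set. By analyticity $u$ is constant in $x$, contrary to the hypothesis.

\textbf{Step 3.} We now know that $r|u|^{p-1}\to0$, and we improve this by iteration. Put $\mu\bydef1/2-\gamma>0$, and suppose that $\|u\|_{C(K)}\le Cr^{-s}$ on $S'$ for some $s>0$. This holds for $s=q$. Interpolation with \eqref{eq:derivatives}, for $n\ge2$ so large that $2q/n\le\mu$, gives
\[
\|\Delta u\|_{C(K)}\le C\|u\|_{C(K)}^{1-2/n}\|u\|_{C^n(K)}^{2/n}\le Cr^{-s-1+\mu}.
\]
Let $s'>\max\{0,s-\mu\}$. For small $r$ the equation gives $|u_z|\le s'|u|/r+Cr^{-s-1+\mu}$. Along each radius we therefore have $-\partial_r(r^{s'}|u|)\le Cr^{s'-s-1+\mu}$, which is integrable at $r=0$. Thus $\|u\|_{C(K)}\le Cr^{-s'}$.

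After finitely many steps the bound holds with $s$ as small as we please. The equation then gives $|u_z|\le Cr^{-1+\mu/2}$. Integration along radii and circular arcs proves the convergence.
\end{proof}

\section{The blow-up profile for complex values of \boldmath$x$\unboldmath}\label{sec:profile}

In this section and the next, $u$ is the solution in Theorem~\ref{thm:boundary}. The following results are known for the Cauchy problem on $\R$ with continuous, bounded, nonnegative data, so they apply to periodic data. The rate estimate is in \cite{GK,HV1}, the profiles are in \cite{HV1,HV2}, and the discreteness of the blow-up set and the final profile are in \cite{HV3}.

\begin{thm}[Giga--Kohn, Herrero--Vel\'azquez]\label{thm:HV}
We have $u(t,x)\le C/(z_B-t)$. There are finitely many blow-up points $a_j\in\T$. Away from them $u$ is locally bounded and has a limit $u(z_B,x)$. For each $j$ there are an even integer $m_j\ge2$ and a scale
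\[
\ell_j(\rho)=\begin{cases}(8\rho|\log\rho|)^{1/2},&m_j=2,\\ c_j\rho^{1/m_j}\text{ with }c_j>0,&m_j\ge4,\end{cases}
\]
such that, as $\rho\downarrow0$,
\begin{gather}
\rho\,u(z_B-\rho,a_j+\ell_j(\rho)\xi)\to(1+\xi^{m_j})^{-1}\quad\text{locally uniformly in }\xi\in\R,\label{eq:realprofile}\\
u(z_B,a_j\pm\ell_j(\rho))=O(1/\rho).\label{eq:final}
\end{gather}
\end{thm}

Note that $\rho/\ell_j(\rho)^2\to0$ in every case. Fix small disjoint closed intervals $I_j$ centered at the points $a_j$. We need analyticity on the full scale $\ell_j$, whereas parabolic smoothing alone gives the smaller scale $\sqrt\rho$.

\begin{prop}\label{prop:profile}
There is $\kappa>0$ such that, for small $\rho$, the function $u(z_B-\rho,\cdot)$ extends holomorphically to $\{\dist(x,I_j)<\kappa\ell_j(\rho)\}$. Uniformly on this set, as $\rho\downarrow0$,
\begin{equation}\label{eq:complexprofile}
\rho\,u(z_B-\rho,x)=\frac1{1+\zeta^{m_j}}+o(1),\qquad\zeta\bydef\frac{x-a_j}{\ell_j(\rho)}.
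\end{equation}
\end{prop}

\begin{proof}
We drop the index $j$ and write $t=z_B-\rho$ and $\ell=\ell(\rho)$.

\textbf{Step 1.} We prove \eqref{eq:complexprofile} uniformly for real $x\in I$. The rate estimate and the gradient estimate give $|u_x|\le C\rho^{-3/2}$. Suppose that $\rho u(t,x)\ge\eps$ with $x\ne a$. Then $\rho u(t,\cdot)\ge\eps/2$ within distance $c\eps\sqrt\rho$ of $x$. Since $u$ is a nonnegative supersolution of the heat equation, $u(z_B,x)\ge c_\eps/\rho$. Write $|x-a|=\ell(\rho')$. By \eqref{eq:final} we get $\rho'\le C_\eps\rho$, and so $|\zeta|\le C_\eps'$. Thus $\rho u$ and $(1+\zeta^m)^{-1}$ are both less than $\eps$ outside a bounded range of $\zeta$. Inside that range we use \eqref{eq:realprofile}.

\textbf{Step 2.} We derive a recursion for the derivatives. Put
\[
w_k\bydef\partial_x^ku/k!,\qquad A_k(t)\bydef\rho\,\ell^k\|w_k(t)\|_{C(I)},\qquad n\bydef6m.
\]
Choose $t_0<z_B$ so that, for $t\ge t_0$, we have $\rho\le1$, $\ell\le|I|\le1$, $\rho\ell'/\ell\ge1/(2m)$, and $\rho u\le3/2$ on $I$. The endpoints of $I$ are not blow-up points. Hence Lemma~\ref{lem:interior} gives $|w_k|\le L^{k+1}$ on the parabolic boundary of $[t_0,z_B)\times I$. For $k\ge1$,
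\[
(\partial_t-\partial_x^2-2u)w_k=\sum_{i=1}^{k-1}w_iw_{k-i}.
\]
For $k\ge n$, the function $b_k(t)\bydef\rho^{-1}\ell^{-k}\ge1$ satisfies
\[
(\partial_t-2u)b_k\ge\Big(\frac k{2m}-2\Big)\frac{b_k}\rho\ge\frac{b_k}\rho.
\]
Comparing $\pm w_k$ with a multiple of $b_k$, we obtain
\begin{equation}\label{eq:recursion}
A_k(t)\le L^{k+1}+\sup_{[t_0,t]}\sum_{i=1}^{k-1}A_iA_{k-i}\qquad(k\ge n).
\end{equation}

\textbf{Step 3.} We close the recursion. Let $e(\zeta)\bydef\rho u(t,a+\ell\zeta)-(1+\zeta^m)^{-1}$, defined on an interval of length at least $1$. By Step 1, $\|e\|_\infty\to0$. On all such intervals the inequality
\[
\|e^{(i)}\|_\infty\le C\big(\|e\|_\infty+\|e\|_\infty^{1-i/n}\|e^{(n)}\|_\infty^{i/n}\big)\qquad(1\le i<n)
\]
holds with the same constant. It gives $A_i\le C+\eps(t)(1+A_n)^{i/n}$, where $\eps(t)\to0$ as $t\uparrow z_B$. We may suppose that $t_0$ was chosen with $n\eps(t)^2\le1/2$ for $t\ge t_0$. Then \eqref{eq:recursion} shows that $Y\bydef1+\sup_{[t_0,t]}A_n$ satisfies $Y\le C+CY^{1-1/n}+Y/2$. Hence $A_1,\dots,A_n$ are bounded on $[t_0,z_B)$.

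After enlarging $L$, it follows from \eqref{eq:recursion} that $\sum_{k\ge1}(\sup A_k)y^k$ is majorized by the solution of $N=\sum_{k\ge1}L^{k+1}y^k+N^2$ with $N(0)=0$. This solution is analytic near $0$, so $A_k\le C^k$ for all $k\ge1$. Consequently, for some $\kappa>0$, the functions $e$ are holomorphic and uniformly bounded within distance $2\kappa$ of their real intervals. By Step 1 and Vitali's theorem, they tend to zero uniformly within distance $\kappa$.
\end{proof}

\section{Integration on deformed contours}\label{sec:contour}

Write $z=z_B+\rho\sigma$. Without diffusion, the profile \eqref{eq:complexprofile} would evolve into $(\zeta^{m_j}-\sigma)^{-1}$. As $\arg\sigma$ decreases through $0$, the poles $\zeta=\pm\sigma^{1/m_j}$ cross the real axis. We follow the solution past this crossing by moving $x$ to a contour that the poles have not yet reached.

\subsection{The contours and the time domains}

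Fix $0<\beta\le\pi/48$ with $3\tan2\beta<\kappa/2$. Let $\chi$ be the odd function with $\chi(\xi)=\min\{\xi,(4-\xi)_+\}$ for $\xi\ge0$. For small $\rho$ and $0\le\phi\le4\beta$, let $\Gamma(\rho,\phi)\subset\C/\Z$ be the graph over $\T$ whose imaginary part is
\[
-\tan(\phi/m_j)\,\ell_j(\rho)\,\chi\big((x-a_j)/\ell_j(\rho)\big)\quad\text{over }x\in I_j,
\]
and zero elsewhere. The modulus of this height is nondecreasing in $\rho$ and $\phi$, and the slope is at most $\tan2\beta$. Define
\begin{align*}
H_\rho&\bydef\text{the closed region between $\T$ and $\Gamma(2\rho,4\beta)$},\\
W_\rho&\bydef\text{the closed region between $\Gamma(\rho/2,3\beta)$ and $\Gamma(2\rho,4\beta)$}.
\end{align*}
Both regions include their bounding graphs. Thus $H_\rho$ is the circle $\T$ with two triangles attached at each $a_j$, and $W_\rho\subset H_\rho$. For $B=\T$, $H_\rho$ or $W_\rho$, let $X(B)$ be the Banach algebra of continuous functions on $B$ that are holomorphic in its interior, with the supremum norm. An element of $X(H_\rho)$ is determined by its values on $\T$, since each triangle has a side there.

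The time domains are
\[
Q\bydef\{\tfrac18<|\sigma|<\tfrac12,\ |\arg\sigma|<2\beta\},\qquad Q^+\bydef Q\cap\{\arg\sigma>\beta/2\},
\]
and their images $Q_\rho\bydef z_B+\rho Q$ and $Q_\rho^+\bydef z_B+\rho Q^+$.

\begin{thm}\label{thm:contour}
\begin{enumerate}
\item[(i)] For each $\eps>0$, $u$ continues to a sector $\{0<|z-z_B|<r_\eps,\ \eps<\arg(z-z_B)<2\pi-\eps\}$.
\item[(ii)] For small $\rho$ there is a holomorphic map $u_\rho:Q_\rho\to X(W_\rho)$, which solves \eqref{eq:cheat} in the interior of $W_\rho$. Uniformly for $\sigma\in Q$ and $x\in W_\rho$ with $\Re x\in I_j$,
\begin{equation}\label{eq:contourlimit}
\rho\,u_\rho(z_B+\rho\sigma,x)=\frac1{\zeta^{m_j}-\sigma}+o(1)\qquad(\rho\downarrow0).
\end{equation}
\item[(iii)] For $z\in Q_\rho^+$, the functions $u(z)$ and $u_\rho(z)$ are restrictions of one element of $X(H_\rho)$.
\end{enumerate}
\end{thm}

\subsection{Proof of Theorem~\ref{thm:contour}}

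Let $B$ be $\T$, $H_\rho$ or $W_\rho$. For $g\in X(B)$ and $|\arg\tau|\le\pi/4$, define
\[
(E(\tau)g)(x)\bydef\frac1{\sqrt{4\pi\tau}}\int_\Gamma e^{-(x-y)^2/4\tau}g(y)\,dy,\qquad E(0)\bydef\mathrm{Id}.
\]
Here $\Gamma$ is the periodic lift to $\C$ of any convex combination of the graphs bounding $B$. By Cauchy's theorem the choice is immaterial, and $E(\tau)1=1$. Given $x\in B$, choose $\Gamma$ through $x$. Then $|\arg((x-y)^2/\tau)|\le4\beta+\pi/4\le\pi/3$, so the exponential has modulus at most $e^{-|x-y|^2/8|\tau|}$.

It follows that the operators $E(\tau)$ are bounded on $X(B)$ uniformly in $\rho$ and $\tau$, strongly continuous in $\tau$, and holomorphic for $|\arg\tau|<\pi/4$. They commute with restriction from $H_\rho$ to $\T$ or $W_\rho$. If $g$ has Lipschitz constant $\Lambda$ along these graphs, then
\begin{equation}\label{eq:slow}
\|E(\tau)g-g\|\le C\Lambda|\tau|^{1/2}.
\end{equation}

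We next define the approximate solution. For small $\rho$ we have $\ell_j(2\rho)\le\sqrt2\,\ell_j(\rho)$. Thus the height of $H_\rho$ over $I_j$ is less than $\kappa\ell_j(\rho)/2$. By Proposition~\ref{prop:profile}, $g_\rho\bydef\rho\,u(z_B-\rho,\cdot)$ belongs to $X(H_\rho)$. Its derivative is $O(1/\ell_j)$ over $I_j$ by Cauchy's estimate. Elsewhere $g_\rho$ and $g_\rho'$ are $O(\rho)$. Hence $g_\rho'=o(\rho^{-1/2})$ on $H_\rho$. Put
\[
V(\sigma)\bydef\frac{g_\rho}{1-(1+\sigma)g_\rho},\qquad\text{so that}\quad V_\sigma=V^2,\quad V(-1)=g_\rho.
\]
The times at which $V$ may be large are described by the sets $Z(\T)\bydef[0,\infty)$ and
\begin{align*}
Z(H_\rho)&\bydef\{se^{-\im\phi}:s\ge0,\ 0\le\phi\le4\beta\}\cup\{|w|\ge2\},\\
Z(W_\rho)&\bydef\{se^{-\im\phi}:s\ge0,\ 3\beta\le\phi\le4\beta\}\cup\{|w|\ge2\},
\end{align*}
which do not depend on $\rho$. Indeed, $\zeta^{m_j}\in Z(B)$ at every point of $B$ over $I_j$. For $|\Re\zeta|\le\sqrt2$ this holds because the bounding graphs are straight lines through $\zeta=0$ and $m_j$ is even. For $|\Re\zeta|\ge\sqrt2$ we have $|\zeta^{m_j}|\ge2$.

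\begin{lem}\label{lem:fixedpoint}
Let $K\subset\C\setminus Z(B)$ be compact and convex, with $\sigma_0\in K$ and $|\arg(\sigma-\sigma_0)|\le\pi/4$ on $K\setminus\{\sigma_0\}$. Let $h_\rho=V(\sigma_0)+o(1)$ in $X(B)$. For small $\rho$, the equation
\begin{equation}\label{eq:duhamel}
U(\sigma)=E(\rho(\sigma-\sigma_0))h_\rho+\int_{\sigma_0}^\sigma E(\rho(\sigma-\sigma'))U(\sigma')^2\,d\sigma',
\end{equation}
with integration along segments, has a continuous solution $U:K\to X(B)$. It is holomorphic in the interior of $K$, unique on each segment from $\sigma_0$, and satisfies $U=V+o(1)$ uniformly on $K$.
\end{lem}

\begin{proof}
Uniformly on $B$ we have $g_\rho=(1+w)^{-1}+o(1)$ with $w\in Z(B)\cup\{\infty\}$. The denominator of $V$ is then $(w-\sigma)/(1+w)+o(1)$, which is bounded away from zero for $\sigma\in K$. So $V$ is bounded, and $V$ and $V^2$ have Lipschitz constants $o(\rho^{-1/2})$. By \eqref{eq:slow}, $V$ satisfies \eqref{eq:duhamel} up to an error $o(1)$. The equation for $Y\bydef U-V$ therefore reads
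\[
Y(\sigma)=o(1)+\int_{\sigma_0}^\sigma E(\rho(\sigma-\sigma'))(2VY+Y^2)(\sigma')\,d\sigma'.
\]
Work with continuous maps $K\to X(B)$ that are holomorphic in the interior, in the norm $\sup e^{-M|\sigma-\sigma_0|}\|Y(\sigma)\|$. On the ball of radius $e^{-M\operatorname{diam}K}$, the right-hand side has Lipschitz constant at most $C/M$. Fix $M=2C$. For small $\rho$ the Banach fixed point theorem gives a solution $Y=o(1)$. Uniqueness on segments follows from Gr\"onwall's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:contour}]
For (i), take $B=\T$, $\sigma_0=-1$ and $h_\rho=g_\rho$. Then \eqref{eq:duhamel} is Duhamel's formula for $\rho u(z_B+\rho\sigma)$. Cover $\{\frac18\le|\sigma|\le\frac12,\ \eps\le\arg\sigma\le2\pi-\eps\}$ by finitely many small discs, and apply the lemma to the convex hull of $-1$ and each closed disc. By uniqueness, this continues $u$ to the corresponding annular sector for every small $\rho$. The overlap of two such sectors, if nonempty, is connected and meets the real interval $(0,z_B)$. So these continuations agree, which proves (i).

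Now let $\sigma_1\bydef-\frac12+\frac\im4$. Apply the lemma with $B=H_\rho$ on the segment $[-1,\sigma_1]$, starting from $g_\rho$. From the resulting value at $\sigma_1$, apply it twice more:
\begin{itemize}
\item with $B=H_\rho$, on the convex hull of $\sigma_1$ and $\overline{Q^+}$, which lies in $\Im\sigma>0$;
\item with $B=W_\rho$, on the convex hull of $\sigma_1$ and $\overline Q$, which lies in $\Im(e^{3\im\beta}\sigma)>0$.
\end{itemize}
Both hulls lie in the unit disc, so they avoid the respective sets $Z(B)$. The angle condition holds because $\Re(\sigma-\sigma_1)>\frac12>|\Im(\sigma-\sigma_1)|$ on $\overline Q$.

The second solution defines $\rho u_\rho(z_B+\rho\sigma)$, and $U=V+o(1)$ gives \eqref{eq:contourlimit}. By uniqueness, the first solution restricts to $\rho u_\rho$ on $W_\rho$. It restricts to $\rho u$ on $\T$, because the continuation in (i) satisfies Duhamel's formula along the same segments. This proves (iii).

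Near the real side of each triangle, the first solution coincides with the holomorphic extension of $\rho u$ from Theorem~\ref{thm:apriori}. By the identity theorem, first in $x$ and then in $z$, the function $u_\rho$ solves \eqref{eq:cheat} in the interior of $W_\rho$ for all $z\in Q_\rho$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:boundary}}

For small $r$ let
\[
S\bydef\{0<|z-z_B|<r,\ -\beta<\arg(z-z_B)<2\pi+\beta\}.
\]
For now, let $\cR$ be the domain reached by continuing $u$ from $(z_B-r,z_B)$ along paths in $S$. The first inclusion in \eqref{eq:inclusions} is Theorem~\ref{thm:contour}(i). Since $u$ is real on the real interval, complex conjugation exchanges the two edges of $S$. It therefore suffices to work near $\arg(z-z_B)=0$.

\textbf{Step 1.} We prove that $u$ is single-valued on $\cR$. For two scales $\rho,\rho'$ we have
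\begin{equation}\label{eq:consistent}
u_\rho=u_{\rho'}\quad\text{on }(Q_\rho\cap Q_{\rho'})\times(W_\rho\cap W_{\rho'}).
\end{equation}
For $z\in Q_\rho^+\cap Q_{\rho'}^+$ this follows from Theorem~\ref{thm:contour}(iii), because the regions $H_\rho$ are nested and functions in $X(H_\rho)$ are determined on $\T$. It extends to $Q_\rho\cap Q_{\rho'}$ by analyticity in $z$.

Let $J\subset\T$ be a closed interval disjoint from all $I_j$. It lies in every $W_\rho$. By \eqref{eq:consistent} and Theorem~\ref{thm:contour}, the restrictions to $J$ of $u$, of the $u_\rho$, and of their reflections define one holomorphic map $S\to C(J)$. Every continuation of $u$ in $S$ restricts to this map. Being real analytic in $x$, the continuation is determined by that restriction.

\textbf{Step 2.} Let $\cR^-\bydef\cR\cap\{\arg(z-z_B)<\beta\}$. We claim that for every $z\in\cR^-$ and every $\rho$ with $z\in Q_\rho$,
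\begin{equation}\label{eq:linked}
u(z)\text{ and }u_\rho(z)\text{ are restrictions of one element of }X(H_\rho).
\end{equation}

First, this property does not depend on the admissible $\rho$. Suppose that it holds for $\rho$, with extension $F$, and let $z\in Q_{\rho'}$ with $\frac12\le\rho'/\rho\le2$. The graph $\Gamma\bydef\Gamma(\rho,3\beta)$ lies in $W_\rho\cap W_{\rho'}$. Define $F'$ on $H_{\rho'}$ to be $F$ between $\T$ and $\Gamma$, and $u_{\rho'}(z)$ beyond $\Gamma$. The definitions agree on $\Gamma$ by \eqref{eq:consistent}, so $F'\in X(H_{\rho'})$ by Morera's theorem. Each component of the interior of $W_{\rho'}$ contains points beyond $\Gamma$. Hence $F'=u_{\rho'}(z)$ on all of $W_{\rho'}$, and \eqref{eq:linked} holds for $\rho'$. The admissible scales form an interval, so the independence follows.

Second, the pairs of restrictions of elements of $X(H_\rho)$ form a closed subspace of $C(\T)\times X(W_\rho)$. This follows from the maximum principle, since $\partial H_\rho\subset\T\cup W_\rho$. The map $z\mapsto(u(z),u_\rho(z))$ is holomorphic on $\cR\cap Q_\rho$. By the identity theorem in the quotient space, the interior of the set where \eqref{eq:linked} holds is relatively closed in $\cR^-$. It contains the region $\beta/2<\arg(z-z_B)<\beta$ by Theorem~\ref{thm:contour}(iii). Every component of $\cR^-$ meets that region, so the claim follows.

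\textbf{Step 3.} We prove the second inclusion in \eqref{eq:inclusions}. The difficulty is that $\cR$ might contain very thin channels, on which we have no bound for $u$. Suppose that $z_n\in\cR$, $z_n\to z_B$ and $\arg(z_n-z_B)\le-\eps$. Put $\rho_n\bydef4|z_n-z_B|$ and $\sigma_n\bydef(z_n-z_B)/\rho_n$. Along a subsequence,
\[
\sigma_n\to\sigma_*,\qquad|\sigma_*|=\tfrac14,\qquad-\beta\le\arg\sigma_*\le-\eps.
\]
Choose $b>0$ so that the discs $|\sigma-\sigma_n|\le b$ lie in $Q\cap\{\arg\sigma<0\}$. Since $\cR$ is open and connected, there is a polygonal arc $\gamma_n$ in the $n$th disc, from $\sigma_n$ to its boundary, with $z_B+\rho_n\gamma_n\subset\cR$.

Write $m=m_1$, and consider the open triangles
\[
A\bydef\{-4\beta/m<\arg\zeta<0,\ \Re\zeta<1\},\qquad A_0\bydef A\cap\{\arg\zeta<-3\beta/m\}.
\]
The principal root $\zeta_*\bydef\sigma_*^{1/m}$ lies in $A$. By \eqref{eq:contourlimit}, the functions
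\[
F_n(\sigma,\zeta)\bydef\rho_nu_{\rho_n}\big(z_B+\rho_n\sigma,\ a_1+\ell_1(\rho_n)\zeta\big)
\]
are uniformly bounded on $Q\times A_0$ and converge there to $(\zeta^m-\sigma)^{-1}$. For $\sigma\in\gamma_n$, Step 2 extends $F_n(\sigma,\cdot)$ holomorphically to $A$. By the maximum principle and the compactness of $\gamma_n$, these extensions are bounded by some $C_n<\infty$.

Let $\psi$ map the unit disc conformally onto $A$, with $\psi(\{|w|\le s\})\subset A_0$ for some $s\in(0,1)$. Expand $F_n(\sigma,\psi(w))=\sum_kc_{n,k}(\sigma)w^k$. The coefficients are holomorphic on $Q$, and
\[
|c_{n,k}|\le Cs^{-k}\ \text{on }Q,\qquad|c_{n,k}|\le C_n\ \text{on }\gamma_n.
\]
Let $\varpi_n$ be the harmonic measure of the circle $|\sigma-\sigma_n|=b$ in the disc slit along $\gamma_n$, extended by zero on $\gamma_n$. The maximum principle gives
\[
|c_{n,k}(\sigma)|\le\max\{C,C_n\}\,s^{-k\varpi_n(\sigma)}.
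\]
Beurling's projection theorem \cite[Chapter III]{GM} gives $\varpi_n(\sigma)\le C_0(|\sigma-\sigma_n|/b)^{1/2}$, with an absolute constant $C_0$, whatever the shape of the arc. Fix $s'<1$ larger than both $s$ and $|\psi^{-1}(\zeta_*)|$. There is then $b'>0$ such that, for all large $n$, the series extends $F_n$ holomorphically to the fixed domain
\[
G\bydef\{|\sigma-\sigma_*|<b'\}\times\psi(\{|w|<s'\}).
\]

The uncontrolled constants $C_n$ now play no further role. In the original variables the extensions solve \eqref{eq:cheat}, so Lemma~\ref{lem:universal} gives
\[
|F_n|\le C\rho_n\big(1+\rho_n^{-1}+\ell_1(\rho_n)^{-2}\big)\le C'
\]
on each compact subset of $G$. By Montel's theorem, a subsequence converges to a holomorphic function $F$ on $G$. The identity $(\zeta^m-\sigma)F=1$ holds on an open subset of $G$, hence on all of $G$. This is impossible at $(\sigma_*,\zeta_*)\in G$.

\textbf{Step 4.} By Step 3 we can decrease $r$ so that $-\beta/2<\arg(z-z_B)<2\pi+\beta/2$ on $\cR$. Then no continuation in the punctured disc can leave $S$. Nor can a continuation reach $z_B$: otherwise we could stop just short of $z_B$ and wind around it arbitrarily often. Thus $\cR$ is the domain described in the theorem.\hfill$\square$

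\subsection{Proof of Theorem~\ref{thm:nobranch}}

Suppose first that $u$ is periodic and $\alpha>2\pi$. The sector contains a radius along which $z$ approaches $z_*$ horizontally from the left. On it $u$ solves the forward parabolic equation, and it is bounded by Theorem~\ref{thm:limit}. The local existence theorem extends $u$ holomorphically to a disc of fixed radius about each point of this radius near $z_*$. One of these discs contains $z_*$. The extension agrees with $u$ on $S$ near the vertex by the identity theorem.

Now let $\alpha>3\pi$. Choose a proper subsector $S'$ with opening greater than $3\pi$, and a closed ball $K\subset\Omega$. The difference between consecutive sheets,
\[
g(z,x)\bydef u\big(z_*+e^{2\pi\im}(z-z_*),x\big)-u(z,x),
\]
with both times in $S'$, is defined on a sector of opening greater than $\pi$. By Theorem~\ref{thm:limit}, $u$ is bounded on $K$ near the vertex and $g\to0$ in $C(K)$. Hence $|g_z-\Delta g|\le C|g|$ there. Lemma~\ref{lem:unique} and analyticity give $g\equiv0$. So $u$ is single-valued on a punctured disc, and it is bounded near $z_*$ locally uniformly in $x$. Riemann's theorem removes the singularity.\hfill$\square$

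\subsection{Proof of Theorem~\ref{thm:entire}}

If $D=\C$, then $\omega\equiv1$. For each $x\in\Omega$, estimate \eqref{eq:apriori} with $K=\{x\}$, $a=1$ and $b=h/2$ shows that $u(\cdot,x)$ is bounded. By Liouville's theorem it is constant.

Let $u$ now be periodic and depend on both $z$ and $x$. Its Riemann surface is open in the completion, so the singular points form a complete metric space. Continuation along a rectifiable path can fail only if the lifted path converges to a singular point. If there were no singular points, the monodromy theorem would make $u$ entire, which is excluded.

Suppose that $s_*$ is an isolated singular point, lying over $z_*$. Take a germ, lying over $z_0$, whose distance $\rho$ to $s_*$ is so small that there is no other singular point within distance $20\rho$ of $s_*$. The radius of convergence of a germ equals its distance to the singular set. So some radius of length $\rho$ ends at a singular point, which must be $s_*$. In particular $|z_0-z_*|=\rho$.

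Continuation is possible along every path from $z_0$ that avoids $z_*$ and has length less than $19\rho$. Continue along the circle $|z-z_*|=\rho$ for up to one turn in either direction, and then radially. This gives a solution on a sector with vertex $z_*$, radius $2\rho$ and opening $4\pi$. By Theorem~\ref{thm:nobranch} it is regular at the vertex, a contradiction.\hfill$\square$

\subsection{Proof of Corollary~\ref{cor:dynamics}}

We use the following continuation principle, as in \cite{Stuke,FS}. Let $u$ be a periodic holomorphic solution on a plane domain $D_0$ that meets each line of direction $e^{\im\theta}$ in a connected set. Suppose that every $u(z)$, $z\in D_0$, has a global forward solution under \eqref{eq:ray}. Then $u$ extends to $D_0+e^{\im\theta}[0,\infty)$.

Indeed, $u$ is holomorphic with values in $\ell^1$ by Theorem~\ref{thm:apriori}. The time-$t$ map $\Phi^t$ of \eqref{eq:ray} is holomorphic on the open subset of $\ell^1$ where it is defined, by Picard iteration. So $z\mapsto\Phi^t(u(z-te^{\im\theta}))$ is holomorphic on $D_0+te^{\im\theta}$. By uniqueness for \eqref{eq:ray}, these maps agree on overlaps and define a holomorphic solution.

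In particular, let $u$ solve \eqref{eq:ray} with $\theta=0$ on an open interval $I$. It extends to a domain $\{t+\im s:t\in I,\ |s|<\eps(t)\}$, whose vertical segments are Schr\"odinger orbits. If the Schr\"odinger solution from every $u(t)$ is global, the principle with $\theta=\pm\pi/2$ extends $u$ to $I+\im\R$.

(a) If the conclusion failed, $u$ would be entire, contrary to Theorem~\ref{thm:entire}.

(b) The function $u(z)\bydef P(\exp(\lambda e^{-\im\theta}z))$ is a nonstationary holomorphic solution on the half-plane $D_0=\{\Re(\lambda e^{-\im\theta}z)<0\}$. Since $\Re\lambda>0$, we have $D_0+e^{\im\theta}[0,\infty)=\C$. If no solution blew up, $u$ would again be entire.

(c) Suppose that the two sets are equal. By the stable manifold theorem there is a nonzero $u_0\in\cW^s$. Let $u$ and $u_n$ solve \eqref{eq:heat} with data $u_0$ and $u_0-1/n$. By comparison, $\min u_0-1\le u_n\le u$. Hence the $u_n$ are global and uniformly bounded, and $u_n(t)\to u(t)$ for each $t$.

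The difference $w\bydef u-u_n$ solves $w_t=w_{xx}+(u+u_n)w$, so
\[
w(t)\ge\frac1n\exp\Big(-\int_0^t\|u+u_n\|_\infty\,dt'\Big).
\]
If $u_n$ decayed exponentially, $w$ would tend to zero while the right-hand side would not. Hence $u_n(t)\notin\cW^s$ for all $t>0$. By our supposition these data have global Schr\"odinger solutions, so each $u_n$ extends to the half-plane $\Re z>0$.

By the local existence theorem, the $u_n$ are uniformly bounded on a fixed disc about $z=1$. Corollary~\ref{cor:montel} and Vitali's theorem show that they converge on the half-plane to a holomorphic extension of $u$. So the Schr\"odinger solution from $u(1)$ is global. But $u(1)\in\cW^s\cap\ell^1$, and $u(1)\ne0$ by analyticity in time. This is a contradiction.\hfill$\square$

\section*{Conclusion}

We have shown that the blow-up time of a nonnegative, spatially nonconstant solution of \eqref{eq:heat} lies on a natural boundary, and that spatially nonconstant solutions of \eqref{eq:general} have no branch points in time. Both facts rest on one mechanism. Holomorphy in time propagates analyticity in space at a rate given by harmonic measure, and the nonlinearity converts analyticity into a pointwise bound. The same mechanism excludes nonstationary entire solutions.

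Several questions are not settled here. Theorem~\ref{thm:boundary} gives the tangent of the natural boundary at $z_B$, but neither its finer shape nor its global course. For general complex data we know that no singular point is isolated, but not that each one lies on a natural boundary. Finally, the proof of Corollary~\ref{cor:dynamics}(c) shows that the two implications in Jaquette's conjecture are incompatible, without identifying the set of data that blow up.

\end{document}
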